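# A short proof of confluence near a typical point in Liouville quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gwynne, Pfeffer and Sheffield proved that all Liouville quantum gravity geodesics which start close enough to a typical point, and end far from it, pass through one common point. Their proof builds on the confluence theorems of Gwynne and Miller. We give a short proof, for every $\gamma\in(0,2)$, which assumes no earlier confluence result.

## 1. Introduction

Let $\gamma\in(0,2)$, let $h$ be a whole-plane Gaussian free field (GFF), and let $D=D_h$ be its $\gamma$-Liouville quantum gravity (LQG) metric. We prove the main confluence theorem of Gwynne, Pfeffer and Sheffield.

**Theorem** ([GPS, Theorem 1.2]). *Almost surely, for each neighborhood $U$ of $0$ there are a neighborhood $U'\subset U$ of $0$ and a point $z_0\in U\setminus U'$ such that every $D_h$-geodesic from a point of $U'$ to a point of $\mathbb C\setminus U$ passes through $z_0$.*

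**Previous work.** For the Brownian map, confluence at a typical point is due to Le Gall [LG], and confluence near a typical point to Angel, Kolesnik and Miermont [AKM]. For general $\gamma$, the only proof of the Theorem that I know has two parts.

1. The forty-page paper of Gwynne and Miller [GM1] treats geodesics started exactly at $0$. It uses leftmost geodesics, the Markov property of the field at stopped metric balls, an FKG inequality for the metric, and estimates for disconnecting boundary arcs.
2. Section 3 of [GPS] extends these results to geodesics that are not leftmost. It transfers them to finite target points by Möbius covariance, and then adapts the argument of [AKM].

Ding and Gwynne [DG1] carried the method of [GM1] over to the critical and supercritical metrics. Bhatia and Kavvadias [BK] proved a stronger confluence property, valid along all geodesics, using [GM1] and [GPS] as inputs.

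**What is new.** The contribution is the proof, which replaces both parts above. It needs none of the tools just listed, nor the fact that filled metric balls are Jordan domains. There are three simplifications.

- A winding number argument finds a small bottleneck for almost every bundle of geodesics (Lemma 3).
- One Cameron–Martin inequality, integrated over deterministic times, shows that only finitely many bundles survive (Proposition 2). This replaces the FKG inequality and the iteration over stopping times.
- Stability is needed only for geodesics already known to be unique. A bump function forces all relevant geodesics close to one such geodesic, and ergodicity of scaling finishes the proof (Section 5).

One-point confluence [GM1, Theorem 1.3] thus becomes a consequence rather than an input.

**Borrowed ideas.** Killing boundary arcs with shields at bottlenecks is the strategy of [GM1]. Section 4 is a shortened form of the argument in [AKM] and [GPS, Section 3.3]. Steering geodesics by lowering the field along a loop appears in [GPS, Lemma 5.2]. Counting by means of Cameron–Martin shifts is in the spirit of [DG2].

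## 2. Inputs

We write $B(z,r)$ for an open Euclidean disc. A point is *rational* if it lies in $\mathbb Q^2$, and a disc is rational if its center and radius are. The internal metric $D(\cdot,\cdot;V)$ is the infimum of the $D$-lengths of paths in $V$. The law of $h$, modulo additive constants, is invariant under translations and dilations. We use four further facts.

**(F1) The axioms** [GM3]. Almost surely $D_h$ is a length metric inducing the Euclidean topology. For open $V$, the metric $D_h(\cdot,\cdot;V)$ is determined by $h|_V$. There is $\xi>0$ such that a.s., for all continuous $f$, lengths for $D_{h+f}$ are obtained by integrating $e^{\xi f}$ against $D_h$-length. For fixed $z$ and $r>0$, a.s. $D_{h(z+r\,\cdot)}$ is a constant multiple of $D_h(z+r\,\cdot,z+r\,\cdot)$.

In particular, geodesics do not depend on the additive constant of $h$.

**(F2) Regularity** [DFGPS, Lemma 3.8 and Theorem 1.7]. Almost surely closed $D$-balls are compact. There is a deterministic $\chi>0$ such that a.s., on each bounded set, $D(z,w)\le |z-w|^\chi$ whenever $|z-w|$ is small enough.

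**(F3) Near-independence of the GFF across annuli** [GM2, Lemma 3.1]. For each $\theta>0$ there are $p<1$ and $c<\infty$ with the following property. Let $z\in\mathbb C$ and $r_j=10^{-j}r_0$. Let $E_j$ be events of probability at least $p$, where $E_j$ is determined by the restriction of $h$ to $\{r_j/2<|\cdot-z|<4r_j\}$, modulo constants. Then the probability that fewer than half of $E_1,\dots,E_k$ occur is at most $c\theta^k$.

**(F4) The Cameron–Martin formula.** Let $(\cdot,\cdot)_\nabla$ be the Dirichlet inner product. For $f\in C_c^\infty(\mathbb C)$ and any measurable function $F\ge0$ of the field modulo constants,
$$\mathbb E[F(h)]=\mathbb E\big[F(h-f)\,e^{(h,f)_\nabla-\frac12(f,f)_\nabla}\big].$$
So $h$ and $h-f$ have equivalent laws modulo constants. If $h$ is normalized to have mean zero on a circle where $f$ vanishes, the formula holds for every $F\geq 0$.

We work on a complete probability space, so that events defined by quantifying over paths are measurable by the projection theorem.

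By (F2) and Arzelà–Ascoli, geodesics exist, and any sequence of geodesics with bounded endpoints has a subsequence converging to a geodesic. Here convergence means uniform convergence after linear reparametrization by $[0,1]$. Otherwise geodesics have unit speed.

Call a geodesic *unique* if it is the only one between its endpoints. Cutting and pasting gives the following.

**(U)** Every subarc of a unique geodesic $P$ is unique. A geodesic that contains two points of $P$ contains the arc of $P$ between them.

The next lemma is standard (see [MQ, Theorem 1.2] when $L$ is a point). We include a proof.

**Lemma 1.** *Fix a compact set $L$ and a point $a\notin L$. Almost surely there is exactly one shortest path from $a$ to $L$.*

*Proof.* Fix $\phi\in C_c^\infty(\mathbb C)$ and let $F(\lambda)=D_{h+\lambda\phi}(a,L)$. By (F1), $\log F$ is Lipschitz. By Fubini, $F$ is a.s. differentiable at some deterministic point. By (F4), it is then a.s. differentiable at $0$.

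If $P$ is a shortest path, then $F(\lambda)\le\int e^{\xi\lambda\phi(P(s))}ds$, with equality at $\lambda=0$. Hence $\xi\int\phi(P(s))\,ds=F'(0)$ does not depend on $P$. For each rational open disc, apply this to a $\phi\ge0$ which is positive exactly on that disc. All shortest paths meet the same rational discs, so they coincide. ∎

In particular, a.s. all geodesics between rational points are unique.

## 3. Only finitely many exit points survive

Fix $a,b\in\mathbb C$ and a closed disc $S$. Normalize $h$ to have mean zero on $\partial S$. Put
$$d=D(a,\cdot),\qquad K_t=\{d\le t\},\qquad t_0=\max_S d .$$

For $t_0<t<d(b)$, a *$t$-escape* is a path from $a$ to $b$ made of two pieces:

- a *stem*, which is a unique geodesic of length $t$ that meets $S$;
- a *tail*, which is any path that lies outside $K_t$ except for its starting point.

Its *root* is its last point in $S$. Let $X_t\subset\partial S$ be the set of roots of $t$-escapes, with $X_t=\emptyset$ for $t\ge d(b)$. If $t_0<t<t'$, then a $t'$-escape is also a $t$-escape with the same root. So $X_t$ decreases in $t$.

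**Proposition 2.** *Almost surely $X_t$ is finite for every $t>t_0$.*

Divide $\partial S$ into $2^n$ equal half-open arcs, with the partitions nested as $n$ varies. An arc is *alive* at time $t>t_0$ if it meets $X_t$, and *dead* otherwise. Let $N_t$ be the number of living arcs. We will show that $N_t$ cannot stay large for long, with bounds that do not depend on $n$.

Fix $R\ge1$. Call $t$ *admissible* if $t>t_0$, $K_t\subset B(0,R)$, and $K_t$ is at Euclidean distance more than $1/R$ from $b$. Let $k$ be any integer with $10^{-k}<\frac1{10}\min(1/R,\operatorname{diam}S)$, and put
$$\varepsilon=10^{-2k},\qquad Z_k=\varepsilon\mathbb Z^2\cap B(0,R+1),\qquad \mathcal R_k=\{10^{-j}:k\le j<2k\},\qquad \delta_k=10^{-\chi k}.$$

### 3.1 Gates

A point $z\in Z_k$ is a *gate* for the arc $I$ at time $t$ if $B(z,3\varepsilon)$ meets $K_t$ and meets the tail of every $t$-escape rooted in $I$.

**Lemma 3.** *At an admissible time $t$, all but at most $|Z_k|$ arcs have a gate.*

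*Proof.* Let $V_I$ be the union of $I$ and the parts after the root of all stems rooted in $I$. This is a connected subset of $K_t$.

Let $\Gamma$ be the sum of the positively oriented boundaries of the closed squares of the grid $\varepsilon\mathbb Z^2$ that meet $K_t$. An edge that meets $K_t$ belongs to two of these squares and cancels. So $\Gamma$ is a sum of oriented edges that are disjoint from $K_t$ and lie within $\sqrt2\varepsilon$ of it. It winds once around each point of $K_t$ and zero times around $b$. Its vertices lie in $Z_k$.

For each vertex $v$ of $\Gamma$, choose a Euclidean-nearest point $y\in K_t$ and a geodesic $P$ from $a$ to $y$. Define a point $\rho\in\partial S$ and a path in $K_t$ from $\rho$ to $y$ as follows.

- If $P$ meets $S$, let $\rho$ be its last point in $S$, and follow $P$ from $\rho$ to $y$.
- Otherwise let $\rho$ minimize $d$ on $S$. Follow a geodesic from $\rho$ to $a$, and then $P$.

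Each point $x\ne\rho$ of this path lies outside $S$. It is reached from $a$ by a geodesic that either misses $S$ or last visits $S$ at $\rho$. Since stems are unique, $x\in V_I$ forces $\rho\in I$.

Prepend the radius of $S$ ending at $\rho$, append the segment $[y,v]$, and call the result $\sigma_v$. Then $\sigma_v$ meets $V_I$ only if $\rho\in I$. So for all but at most $|Z_k|$ arcs $I$, the set $V_I$ avoids every $\sigma_v$. Fix such an arc.

For each edge $e=[v,w]$ of $\Gamma$, consider the loop $\Lambda_e=\sigma_v+e-\sigma_w$. It avoids $b$ and $V_I$, so its winding number is constant on $V_I$. Since $\sum_e\Lambda_e=\Gamma$, some $\Lambda_e$ has different winding numbers around $V_I$ and around $b$. Every tail starting in $V_I$ must meet this loop, and can do so only outside $K_t$. But $\Lambda_e\setminus K_t\subset B(v,3\varepsilon)$. So $v$ is a gate for $I$. ∎

### 3.2 Closing a gate

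Let $m>10$ be an integer and let $M>0$. Both are chosen in Lemma 4. Divide $\partial B(0,3)$ into $m$ equal closed arcs $\beta_j$. Let $B_j\supset\beta_j$ be the open disc of radius $10/m$ about the midpoint of $\beta_j$. These discs lie in $A=\{2<|\cdot|<4\}$. Choose nonnegative $\phi_j\in C_c^\infty(B_j)$ equal to $1$ near $\beta_j$.

Given $(z,r)$, transport these objects by $w\mapsto z+rw$, keeping their names. Put
$$\ell=D\big(\partial B(z,r),\partial B(z,2r)\big).$$
Call $(z,r)$ *good* if $\ell\le r^\chi$ and, for every $j$,
$$\operatorname{diam}\big(B_j;D_h(\cdot,\cdot;A)\big)<\frac{\ell}{2},\qquad
\operatorname{diam}\big(\beta_j;D_{h-M\phi_j}(\cdot,\cdot;A)\big)<\frac{\ell}{2m},\qquad
|(h,\phi_j)_\nabla|\le M. \tag{1}$$
Let $G_k$ be the event that, for every $z\in Z_k$, the pair $(z,r)$ is good for at least half of the radii $r\in\mathcal R_k$.

**Lemma 4.** *One can choose $m$ and $M$ so that a.s. $G_k$ holds for all large $k$.*

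*Proof.* By (F1), the event that (1) holds for all $j$ is determined by $h$ on $\{r/2<|\cdot-z|<4r\}$, modulo constants. Its probability does not depend on $(z,r)$.

This probability can be made as close to $1$ as we like. First take $m$ large, using continuity of the metric for the first condition. Then take $M$ large. The second diameter is at most $e^{-\xi M}$ times the $D_h$-internal diameter of $\beta_j$ in the interior of $\{\phi_j=1\}$, which is finite.

Now apply (F3) with $\theta=10^{-5}$. Since $|Z_k|=O(10^{4k})$, a union bound and Borel–Cantelli deal with (1). The condition $\ell\le r^\chi$ holds for all large $k$ by (F2). ∎

Fix such $m$ and $M$. We will use the following observation.

**(I)** If $f\in C_c^\infty(\mathbb C)$ has support disjoint from $K_t$, then replacing $h$ by $h-f$ does not change $K_t$, the $t$-escapes, the gates at time $t$, or the admissibility of $t$.

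Indeed, a path from $a$ has the same length in both metrics until it hits the support of $f$, and by then its length exceeds $t$.

**Lemma 5.** *Let $z$ be a gate for $I$ at an admissible time $t$. Let $r\in\mathcal R_k$, and suppose $(z,r)$ is good. Put*
$$J=\{j:B_j\cap K_t=\emptyset\},\qquad f=M\sum_{j\in J}\phi_j .$$
*Then for the field $h-f$, the arc $I$ is dead at time $t+\delta_k$.*

*Proof.* Write $\tilde d=D_{h-f}(a,\cdot)$. By our choice of $k$, we have $3\varepsilon<r$, $|b-z|>3r$ and $\operatorname{diam}K_t>6r$. The connected set $K_t$ meets $B(z,r)$, so it meets $\partial B(z,3r)$. Hence some index is not in $J$.

From any $w\in\partial B(z,3r)$, move around the circle until reaching an arc $\beta_j$ with $j\notin J$. By (1), each earlier arc has $D_{h-f}$-diameter less than $\ell/(2m)$. The disc $B_j$ meets $K_t$ and has $D_{h-f}$-diameter less than $\ell/2$. Therefore
$$\tilde d(w)<t+\ell\le t+\delta_k\qquad\text{for all }w\in\partial B(z,3r). \tag{2}$$

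Suppose $h-f$ has a $(t+\delta_k)$-escape rooted in $I$. By (I), it is also a $t$-escape for $h$. So at or after time $t$ it visits $B(z,r)$, and later, on its way to $b$, it visits some $w\in\partial B(z,3r)$. By (2), both visits occur along its stem of length $t+\delta_k$. Between them the stem crosses $\{r\le|\cdot-z|\le2r\}$, where $f=0$. Thus $\tilde d(w)\ge t+\ell$, contradicting (2). ∎

### 3.3 Proof of Proposition 2

Put $\nu_k=2|Z_k|$, and let $T_k$ be the set of admissible times $t$ with $\nu_k\le N_t<\nu_{k+1}$. Fix a deterministic $t$. Let $H_I$ be the event that $t\in T_k$ and that, at time $t$, the arc $I$ is alive and has a gate. On $H_I$, let $z_I$ be its lexicographically first gate.

We claim that for each $r\in\mathcal R_k$,
$$\mathbb P\big[H_I,\ (z_I,r)\text{ is good}\big]\le C\,\mathbb P\big[H_I,\ I\text{ is dead at time }t+\delta_k\big], \tag{3}$$
where $C$ depends only on $M$ and the functions $\phi_1,\dots,\phi_m$ chosen at unit scale.

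To see this, partition $H_I$ according to the values of $z_I$ and of the set $J$ in Lemma 5. On a piece $H$ of this partition, the function $f$ is deterministic and has support disjoint from $K_t\supset S$. Suppose $h\in H$ and $(z_I,r)$ is good. Then:

- $h-f\in H$, by (I);
- $I$ is dead at time $t+\delta_k$ for $h-f$, by Lemma 5;
- $e^{(h,f)_\nabla-\frac12(f,f)_\nabla}\ge1/C$, by (1) and the scale invariance of the Dirichlet norm.

So (F4) gives (3) with $H$ in place of $H_I$. Summing over the pieces proves (3).

Average (3) over $r\in\mathcal R_k$, and then sum over $I$. On $G_k$ at least half of the radii are good. If $t\in T_k$, then at least $\nu_k/2$ of the events $H_I$ occur, by Lemma 3. Hence
$$\frac{\nu_k}{4}\,\mathbb P[t\in T_k,\ G_k]\le C\,\mathbb E\big[(N_t-N_{t+\delta_k})\mathbf 1_{t\in T_k}\big]. \tag{4}$$

Now integrate over $t$. The sets of living arcs are nested, so fewer than $\nu_{k+1}$ arcs are alive at some time in $T_k$. For each of them, the set of $t$ such that it is alive at $t$ and dead at $t+\delta_k$ has length at most $\delta_k$. So the right side of (4) has integral at most $C\nu_{k+1}\delta_k$. Since $\nu_{k+1}/\nu_k$ is bounded,
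$$\mathbb E\big[\mathbf 1_{G_k}\operatorname{Leb}(T_k)\big]\le C'\delta_k ,$$
with $C'$ independent of $k$ and $n$.

Put $G_k^*=\bigcap_{j\ge k}G_j$. Summing the last bound gives
$$\mathbb E\big[\mathbf 1_{G_k^*}\operatorname{Leb}\{t\text{ admissible}:N_t\ge\nu_k\}\big]\le C'\sum_{j\ge k}\delta_j .$$
If $X_t$ is infinite, then $N_t\uparrow\infty$ as $n\to\infty$. By monotone convergence, the same bound holds with "$N_t\ge\nu_k$" replaced by "$X_t$ is infinite".

Let $k\to\infty$. By Lemma 4, a.s. $X_t$ is finite for almost every admissible $t$. Every $t\in(t_0,d(b))$ is admissible for all large integers $R$. Since $X_t$ decreases in $t$, it is a.s. finite for all $t>t_0$. ∎

## 4. Unique geodesics are stable

The conclusion of Proposition 2 does not depend on the additive constant of $h$. We work on the almost sure event that it holds for all rational $a,b,S$, and that geodesics between rational points are unique. This section is deterministic.

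**Lemma 6.** *Let $P$ be a unique geodesic from a rational point $a$ to any point $x$, and let $y\in P\setminus\{x\}$. For every rational $q$ close enough to $x$, the geodesic from $a$ to $q$ contains $y$.*

*Proof.* Write $d=D(a,\cdot)$. Choose a rational closed disc $S$ whose interior meets $P$, and a time $t$, such that
$$d(y)<\min_S d\le\max_S d<t<d(x).$$
Choose an open disc $W\ni x$ on which $d>t$, and a rational point $b\in W$.

Let $q_n\to x$ be rational, and let $P_n$ be the geodesic from $a$ to $q_n$. Since $P$ is unique, $P_n\to P$. For large $n$, the path $P_n$ followed by the segment $[q_n,b]$ is therefore a $t$-escape. Its root lies in the finite set $X_t$, and the distance from the root to $P$ tends to $0$. So for large $n$ the root lies on $P$. It comes after $y$, because it lies in $S$. By (U), $y\in P_n$. ∎

**Lemma 7.** *Let $P$ be a unique geodesic started at a rational point $a$, and let $P_n$ be any geodesics converging to $P$. Each point of $P$ other than its endpoints lies on $P_n$ for all large $n$.*

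*Proof.* By (U), it suffices to show that each nondegenerate subarc of $P$ meets $P_n$ for all large $n$. Suppose instead, passing to a subsequence, that every $P_n$ misses one such subarc.

By the Schoenflies theorem for arcs, we may change coordinates by a homeomorphism of the plane so that $P$ is a real segment, traversed from left to right, and the subarc contains $[-2,2]$. We still call the images of rational points rational. They are dense.

For large $n$, the path $P_n$ has a subpath $\pi_n$ in the strip $\Sigma=\{|\operatorname{Re}z|\le1\}$ joining its two sides. These subpaths avoid the real axis, and their heights tend to $0$ uniformly. After passing to a subsequence and reflecting if needed, they all lie in the open upper half-plane $\mathbb H$.

By continuity of the metric, choose $s\in(0,1/2)$ so that every geodesic with both ends in $B(0,2s)$ stays in $\Sigma$. We apply Lemma 6 twice.

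- Apply it to $P$ stopped at the point $s$. This gives a rational $v\in B(0,2s)\cap\mathbb H$ such that the geodesic from $a$ to $v$ contains $0$. By (U), this geodesic passes through $-s$ before $0$.
- Reverse its part from $-s$ to $v$. This is a unique geodesic from the rational point $v$ to $-s$, passing through $0$. Lemma 6 gives a rational $u\in B(0,2s)\cap\mathbb H$ such that the geodesic $P'$ from $v$ to $u$ contains $0$.

For large $n$, the crossing $\pi_n$ lies below both $u$ and $v$, so it separates them from $0$ in $\Sigma$. Hence $P'$ meets $P_n$ both before and after $0$. Since $P'$ is unique, (U) gives $0\in P_n$. This is a contradiction. ∎

## 5. Proof of the Theorem

For $\eta\in(0,1/2)$, let $E_\eta$ be the event that some point of $B(0,1)\setminus B(0,\eta)$ lies on every geodesic from $B(0,\eta)$ to $\mathbb C\setminus B(0,1)$. It depends only on $h$ modulo constants.

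**Step 1: $\mathbb P[E_\eta]>0$ for some $\eta$.** Let $L$ be the unit circle. By Lemma 1, there is a.s. exactly one shortest path $P$ from $0$ to $L$. Let $z_0$ be its midpoint, so that $0<|z_0|<1$.

Let $\mathcal P_\eta$ be the set of geodesics that start at some $u\in B(0,\eta)$, end on $\partial B(0,1-\eta)$, and have length at most $D(u,L)+\eta$. Suppose $\eta_n\to0$ and $P_n\in\mathcal P_{\eta_n}$. Every subsequential limit of $P_n$ is a shortest path from $0$ to $L$, so $P_n\to P$. By Lemma 7, there is therefore a random rational $\eta<\min(|z_0|,1/2)$ such that every member of $\mathcal P_\eta$ contains $z_0$.

For each rational $\eta$, fix a nonnegative $\psi_\eta\in C_c^\infty(\mathbb C)$ that vanishes on $B(0,1-\eta)$ and equals $1$ near $L$. For the random $\eta$ above, choose a positive integer $\lambda$ so large that $L$ has diameter at most $\eta$ for the metric $\tilde D=D_{h-\lambda\psi_\eta}$. Note that $\tilde D\le D$.

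A $\tilde D$-geodesic from $u\in B(0,\eta)$ to $\mathbb C\setminus B(0,1)$ hits $L$ by time
$$\tilde D(u,L)+\eta\le D(u,L)+\eta .$$
Stop it when it first hits $\partial B(0,1-\eta)$. The stopped path has the same length in both metrics, so it is a $D$-geodesic, because $\tilde D\le D$. It thus belongs to $\mathcal P_\eta$ and contains $z_0$.

We have shown that a.s. $h-\lambda\psi_\eta\in E_\eta$ for one of countably many pairs $(\eta,\lambda)$. So this has positive probability for some deterministic pair. By (F4), $\mathbb P[E_\eta]>0$.

**Step 2: ergodicity.** The map $\Theta h=h(\cdot/2)$ preserves the law of $h$ modulo constants. The Gaussian variables $(h,\phi)_\nabla$, for $\phi\in C_c^\infty(\mathbb C)$, a.s. determine this field. For any two test functions,
$$\operatorname{Cov}\big((h,\phi)_\nabla,(\Theta^nh,\psi)_\nabla\big)=\big(\phi,\psi(2^n\cdot)\big)_\nabla=O(2^{-n}).$$
So $\Theta$ is mixing. By the ergodic theorem, a.s. $\Theta^nh\in E_\eta$ for infinitely many $n\ge0$.

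Given a neighborhood $U$ of $0$, take such an $n$ with $B(0,2^{-n})\subset U$, and put $U'=B(0,2^{-n}\eta)$. By the scaling property in (F1), some point of $B(0,2^{-n})\setminus U'$ lies on every geodesic from $U'$ to $\mathbb C\setminus B(0,2^{-n})$. In particular it lies on every geodesic from $U'$ to $\mathbb C\setminus U$. ∎

**Remark (logarithmic singularities).** As noted in [GPS, Remark 1.3], the Theorem also holds for $h^\alpha=h-\alpha\log|\cdot|$ with $\alpha<2/\gamma+\gamma/2$. This follows from the above.

Take $\eta$ from Step 1, and put $A_0=\{\eta/2\le|z|\le1\}$ and $A_s=\{s<|z|<1/s\}$. Let $F_s$ be the event that some point of $B(0,1)\setminus B(0,\eta)$ lies on every $D(\cdot,\cdot;A_s)$-geodesic joining the two boundary circles of $A_0$.

By the Theorem, no $D_h$-geodesic has $0$ as an interior point, since it would visit some point $z_0$ twice. By compactness, $D_h(\cdot,\cdot;A_s)=D_h$ on $A_0$ for all small $s>0$. Hence $\mathbb P[F_s]>0$ for some $s\in(0,\eta/2)$.

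The event $F_s$ depends only on the field in $A_s$, modulo constants. By (F4), it also has positive probability for $h^\alpha$, and it implies $E_{\eta/2}$. Since $\Theta h^\alpha=(\Theta h)^\alpha$ modulo constants, Step 2 applies unchanged.
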